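\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Equilibrium density on the unit circle]
{A short proof of Pritsker's formula for the equilibrium density on
the unit circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Pritsker's theorem on the density of
the equilibrium measure for a $C^{1+\varepsilon}$ external field on the
unit circle. It also shows that the density is continuous, and that
the formula for its square holds at every point of the support.
\end{abstract}

\maketitle

\section{Introduction and main results}

Fix a continuous weight $w\ge0$, $w\not\equiv0$, on the unit circle
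$\T$, and let $Q:=-\log w$ be its external field. The weighted energy
of a Borel probability measure $\mu$ on $\T$ is
\begin{equation}\label{1.1}
I_w(\mu):=\iint\log\frac1{|z-\zeta|}\,d\mu(z)\,d\mu(\zeta)
+2\int Q\,d\mu.
\end{equation}
The infimum of $I_w$ is finite, and is attained by exactly one measure
$\mu_w$ (see Theorem I.1.3 of \cite{ST}). We need no other fact from
potential theory. The support of $\mu_w$ is denoted by $S_w$. Functions
and measures on $\T$ are written in the angular variable, so that
$Q(t)$ stands for $Q(e^{it})$.

The purpose of this paper is to give a simpler proof of Theorem 1.1 of
Pritsker \cite{Pr}, which is a counterpart for $\T$ of a formula of
Deift, Kriecherbauer and McLaughlin \cite{DKM} on the real line. That
theorem provides a density $f\in L_\infty$ satisfying \eqref{1.2} a.e.\
on $S_w$. We obtain slightly more under the same hypothesis.

\begin{theorem}\label{thm1.1}
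Let $U\subset\T$ be an open set containing $S_w$, and let
$Q\in C^{1+\varepsilon}(U)$ for some $\varepsilon>0$. Then
$d\mu_w=f(\theta)\,d\theta$ with $f$ continuous, and hence bounded, on
$\T$. At every point $e^{i\theta}\in S_w$, we have
\begin{equation}\label{1.2}
f^2(\theta)=\left(\frac{Q'(\theta)}{\pi}\right)^2
-\frac1{\pi^2}\int_0^{2\pi}Q'(t)f(t)\cot\frac{\theta-t}2\,dt
+\frac1{4\pi^2},
\end{equation}
where $Q'f:=0$ off $S_w$, and the integral exists as a principal value.
\end{theorem}

The proof also gives the following description of the support, which
appears in Corollary 1.2 of \cite{Pr} for $Q\in C^2(U)$.

\begin{corollary}\label{cor1.2}
In the setting of Theorem \ref{thm1.1}, the function
\[
p(\theta):=\frac1{4\pi^2}-\left(\frac{Q'(\theta)}{\pi}\right)^2
+\frac1{\pi^2}\int\bigl(Q'(\theta)-Q'(t)\bigr)\cot\frac{\theta-t}2\,
d\mu_w(t)
\]
is continuous on $U$, and $f^2=\max(p,0)$ there. In particular, $S_w$
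is the closure of $\{e^{i\theta}\in U:p(\theta)>0\}$.
\end{corollary}

Most of the work in Pritsker's proof goes into showing that the
potential of $\mu_w$ is Lipschitz in the plane. This involves the
equilibrium conditions, a modification of the weight, Privalov's
theorem, and a chain of mean value and maximum principle estimates.
The density is then recovered from normal derivatives, and \eqref{1.2}
is deduced from the $L_p$ theory of conjugate functions. None of these
steps is used below.

The closest earlier argument applies to smoother fields. One derives a
quadratic equation for the Cauchy transform of the measure, and
completes the square. For the real line and Lipschitz $Q'$, see Pastur
and Shcherbina \cite[Theorem 2.3]{PS}, who credit earlier work of
Pastur and \cite{DKM}. Poplavskyi \cite{Po} uses the same method on
$\T$ for fields that are $C^2$ and locally $C^3$. The derivation of such
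equations by moving the points of the support is standard as well, see
Mart\'{\i}nez-Finkelshtein and Rakhmanov \cite[Lemma 5.1]{MR}. Thus
neither Lemma \ref{lem2.1} nor the completion of the square is new.

That method integrates the difference quotient of $Q'$ against $\mu_w$.
If $Q'$ is only H\"older continuous, the quotient may be unbounded, and
some regularity of $\mu_w$ is needed in advance. Our observation is that
the quadratic equation supplies it: \emph{its imaginary part says that
the transform takes values in a strip}. This gives a density in every
$L_m$, $m<\infty$, and H\"older's inequality then controls the difference
quotient. A related use of the quadratic equation to obtain
integrability of a density occurs in free probability
\cite[Chap.~8]{MS}. The strip bound itself corresponds to the Lipschitz
continuity of the potential along $\T$; a real line version of the
latter is proved from the equilibrium conditions in
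\cite[Proposition 2.1(iv)]{PS}. We also borrow two classical
computations, \eqref{2.4} and \eqref{2.8}, from
\cite[Chaps.~VII and III]{Zy}, and carry them out in full.

\section{Proofs}

We write $\mu:=\mu_w$, and assume, as we may, that $\varepsilon<1$.
Multiplying $Q'/\pi$ by a smooth cutoff supported in $U$, we obtain a
real function $q$ that is H\"older continuous of order $\varepsilon$ on
all of $\T$, and equals $Q'/\pi$ on $S_w$. Set
\[
k_r(s):=\frac{1+re^{is}}{1-re^{is}}
=\frac{1-r^2+2ir\sin s}{|1-re^{is}|^2}.
\]
Thus $P_r:=\re k_r$ is the Poisson kernel for $0\le r<1$, while
$k_1(s)=i\cot(s/2)$. The function
\[
H(z)=u(z)+iv(z):=\frac1{2\pi}\int\frac{e^{it}+z}{e^{it}-z}\,d\mu(t)
=\frac1{2\pi}\int k_r(\theta-t)\,d\mu(t),\qquad z=re^{i\theta},
\]
is analytic for $|z|<1$, and $H(0)=1/(2\pi)$. Its real part $u$ is the
Poisson integral of $\mu$. Hence $u>0$, and
$u(re^{i\theta})\,d\theta\to d\mu$ in the weak$^*$ sense as $r\to1$.

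\begin{lemma}\label{lem2.1}
For $0\le r<1$ and all $\theta$, we have
\begin{equation}\label{2.1}
H^2(re^{i\theta})=\frac1{4\pi^2}
+\frac i\pi\int q(t)\,k_r(\theta-t)\,d\mu(t).
\end{equation}
\end{lemma}

\begin{proof}
Since $Q$ is bounded on $S_w$, the measure $\mu$ has finite logarithmic
energy, so that the diagonal is a null set for $\mu\times\mu$. Let $h$
be a smooth real function on $\T$. Then
\[
D(s,t):=\bigl(h(s)-h(t)\bigr)\cot\frac{s-t}2
\]
is bounded off the diagonal. For small real $\tau$, the map
$t\mapsto t+\tau h(t)$ multiplies the distance
$|e^{is}-e^{it}|=2|\sin\frac{s-t}2|$ by
\[
\cos\delta+\sin\delta\,\cot\frac{s-t}2=1+\frac\tau2D(s,t)+O(\tau^2),
\qquad \delta:=\frac\tau2\bigl(h(s)-h(t)\bigr),
\]
uniformly in $s$ and $t$. The image $\mu_\tau$ of $\mu$ under this map
therefore satisfies
\[
0\le I_w(\mu_\tau)-I_w(\mu)
=-\frac\tau2\iint D\,d\mu\,d\mu+2\tau\int Q'h\,d\mu+o(\tau).
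\]
As $\tau$ may have either sign, we obtain
\begin{equation}\label{2.2}
\iint D\,d\mu\,d\mu=4\pi\int qh\,d\mu.
\end{equation}
By linearity, \eqref{2.2} holds for complex $h$ too. Take
$h(t)=(e^{it}+z)/(e^{it}-z)$ with $z=re^{i\theta}$. Since
$\cot\frac{s-t}2=i(e^{is}+e^{it})/(e^{is}-e^{it})$, we have
\[
D(s,t)=\frac{-2iz(e^{is}+e^{it})}{(e^{is}-z)(e^{it}-z)}
=i\bigl(1-h(s)h(t)\bigr).
\]
The left side of \eqref{2.2} is now $i(1-4\pi^2H^2(z))$, which gives
\eqref{2.1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1.1}]
We first show that $\mu$ has a density. Taking imaginary parts in
\eqref{2.1}, we find that
\[
2u|v|=\frac1\pi\left|\int q(t)P_r(\theta-t)\,d\mu(t)\right|
\le2u\,\|q\|_\infty.
\]
Since $u>0$, it follows that
\begin{equation}\label{2.3}
|v(z)|\le\|q\|_\infty,\qquad |z|<1.
\end{equation}
Choose $a>0$ with $a\|q\|_\infty\le\pi/3$. Then $\cos(av)\ge1/2$, and
the mean value property gives
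\begin{equation}\label{2.4}
\int_0^{2\pi}e^{au(re^{i\theta})}\,d\theta
\le2\re\int_0^{2\pi}e^{aH(re^{i\theta})}\,d\theta=4\pi e^{a/(2\pi)}.
\end{equation}
Thus the positive functions $u(re^{i\theta})$, $r<1$, are bounded in
each $L_m$, $1<m<\infty$. By weak compactness, their limit is
$d\mu=f(\theta)\,d\theta$ with $f\in L_m$. We fix $m>1/\varepsilon$, so
that $|s|^{\varepsilon-1}\in L_{m'}([-\pi,\pi])$, where $1/m+1/m'=1$.

Next, completing the square in \eqref{2.1}, we have
$\bigl(H(re^{i\theta})-iq(\theta)\bigr)^2=p_r(\theta)$, where
\begin{equation}\label{2.5}
p_r(\theta):=\frac1{4\pi^2}-q^2(\theta)
+\frac i\pi\int_{-\pi}^{\pi}\bigl(q(\theta-s)-q(\theta)\bigr)
k_r(s)f(\theta-s)\,ds.
\end{equation}
The inequality $|1-e^{is}|\le2|1-re^{is}|$ shows that
$|k_r(s)|\le2\pi/|s|$ for $0\le r\le1$ and $0<|s|\le\pi$. By H\"older's
inequality, \eqref{2.5} converges absolutely for $r=1$ as well, and by
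dominated convergence
\[
\sup_\theta|p_r(\theta)-p_1(\theta)|
\le C\,\|f\|_m\,\bigl\|\,|s|^\varepsilon(k_r-k_1)\bigr\|_{m'}\to0
\qquad\text{as } r\to1.
\]
Hence $p_1$ is continuous. It is also real, because $k_1$ is purely
imaginary. The equation $(u+i(v-q))^2=p_r$ implies that
\begin{equation}\label{2.6}
2u^2=|p_r|+\re p_r\qquad\text{and}\qquad 2(v-q)^2=|p_r|-\re p_r.
\end{equation}
Consequently, $u(re^{i\theta})$ converges uniformly to the continuous
function $\sqrt{\max(p_1,0)}$, which we may take as $f$. Then $S_w$ is
the closure of $\{p_1>0\}$, so that $p_1\ge0$ on all of $S_w$. Letting
$r\to1$ in \eqref{2.6}, we obtain
\begin{equation}\label{2.7}
f^2(\theta)=p_1(\theta)\quad\text{and}\quad
\lim_{r\to1}v(re^{i\theta})=q(\theta),\qquad e^{i\theta}\in S_w.
\end{equation}

It remains to write the last limit as a principal value. We have
\begin{equation}\label{2.8}
2\pi v(re^{i\theta})-\int_{1-r<|s|\le\pi}f(\theta-s)\cot\frac s2\,ds
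=\int_{-\pi}^{\pi}E_r(s)f(\theta-s)\,ds,
\end{equation}
where, by the formula for $\im k_r$ and
$|1-re^{is}|^2=(1-r)^2+4r\sin^2(s/2)$,
\[
|1-re^{is}|^2E_r(s)=
\begin{cases}
2r\sin s, & |s|\le1-r,\\
-(1-r)^2\cot(s/2), & 1-r<|s|\le\pi.
\end{cases}
\]
Both expressions are odd in $s$, and are at most $2(1-r)$ in modulus.
Thus $E_r$ has integral zero and $|E_r|\le2P_r$. The right side of
\eqref{2.8} is therefore bounded by
$2\int_{-\pi}^{\pi}P_r(s)|f(\theta-s)-f(\theta)|\,ds$, which tends to
$0$ because $f$ is continuous. By \eqref{2.7},
\[
\text{p.v.}\int_0^{2\pi}f(t)\cot\frac{\theta-t}2\,dt=2\pi q(\theta),
\qquad e^{i\theta}\in S_w.
\]
At these points we may now split the integral defining $p_1$:
\begin{align*}
f^2(\theta)&=\frac1{4\pi^2}-q^2(\theta)
+\frac1\pi\int_0^{2\pi}\bigl(q(\theta)-q(t)\bigr)f(t)
\cot\frac{\theta-t}2\,dt\\
&=\frac1{4\pi^2}+q^2(\theta)
-\frac1\pi\,\text{p.v.}\int_0^{2\pi}q(t)f(t)\cot\frac{\theta-t}2\,dt.
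\end{align*}
This is \eqref{1.2}, since $q=Q'/\pi$ on $S_w$ and $f=0$ elsewhere.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1.2}]
Given a point of $U$, choose the cutoff in the definition of $q$ to be
equal to $1$ near this point, as well as on $S_w$. Then $p=p_1$ near the
point, and we have shown that $p_1$ is continuous and
$f^2=\max(p_1,0)$. Finally, $S_w$ is the closure of the set $\{f>0\}$,
which lies in $U$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{DKM} P. Deift, T. Kriecherbauer and K. T.-R. McLaughlin,
\emph{New results on the equilibrium measure for logarithmic potentials
in the presence of an external field}, J. Approx. Theory \textbf{95}
(1998), 388--475.

\bibitem{MR} A. Mart\'{\i}nez-Finkelshtein and E. A. Rakhmanov,
\emph{Critical measures, quadratic differentials, and weak limits of
zeros of Stieltjes polynomials}, Comm. Math. Phys. \textbf{302} (2011),
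53--111; arXiv:0902.0193.

\bibitem{MS} J. A. Mingo and R. Speicher, \emph{Free Probability and
Random Matrices}, Springer, New York, 2017.

\bibitem{PS} L. Pastur and M. Shcherbina, \emph{Bulk universality and
related properties of Hermitian matrix models}, J. Stat. Phys.
\textbf{130} (2008), 205--250; numbering as in arXiv:0705.1050.

\bibitem{Po} M. Poplavskyi, \emph{Bulk universality for unitary matrix
models}, arXiv:0804.3165.

\bibitem{Pr} I. E. Pritsker, \emph{Weighted energy problem on the unit
circle}, Constr. Approx. \textbf{23} (2006), 103--120; arXiv:1307.5454.

\bibitem{ST} E. B. Saff and V. Totik, \emph{Logarithmic Potentials with
External Fields}, Springer-Verlag, Berlin, 1997.

\bibitem{Zy} A. Zygmund, \emph{Trigonometric Series}, Vol. I, 2nd ed.,
Cambridge University Press, Cambridge, 1959.

\end{thebibliography}

\end{document}
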